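\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title[Smooth equivalence of deformations]{Smooth equivalence of deformations of arbitrary smoothly bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two smooth families of smoothly bounded domains in $\cc^n$ whose corresponding members are biholomorphic. We show that the biholomorphisms can be chosen to depend smoothly on the parameter over a dense open set of parameters. If the automorphism groups are discrete, every continuous family of biholomorphisms is smooth. No pseudoconvexity, finite type or regularity of the Bergman projection is assumed. Smoothness holds in the interior and at all boundary points where the least eigenvalue of the Levi form is not zero.
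\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper studies how biholomorphic mappings depend on a parameter when the domains are only assumed to be bounded with smooth boundary. Throughout, $n\geq2$ and smooth means $C^\infty$.

A \emph{smooth family} consists of domains $D^t=\Gamma^t(D^0)$, $0\leq t\leq1$, where $D^0\subset\cc^n$ is smoothly bounded and the $\Gamma^t$ are diffeomorphisms of $\cc^n$, smooth in $(z,t)$. We identify it with its total space $\cD=\bigcup_tD^t\times\{t\}$. A family $F$ of biholomorphisms $F^t\colon D^t\to\tilde D^t$ is \emph{continuous} if $(z,t)\mapsto F^t(z)$ is continuous on $\cD$. Let $Z^t$ be the set of points of $\pd D^t$ where the Levi form is positive semidefinite and degenerate, and put
$$
\cD^*=\ov{\cD}\setminus\bigcup\nolimits_tZ^t\times\{t\}.
$$

Bertrand and Gong \cite{BG} asked whether two smooth families with biholomorphic fibers are equivalent under a smooth family of biholomorphisms. Gaussier and Gong \cite{GG} showed that this can fail at an isolated parameter, even for strictly pseudoconvex domains. They left the question open for \emph{rigid} domains, those with trivial automorphism group, and proved continuity in $t$ for rigid strictly pseudoconvex domains. Gaussier, Gong and Zimmer \cite{GGZ} then obtained smoothness in that case. Their proof needs the Bergman metric to be complete and smooth in $t$. Its smoothness in $t$ is known under strong hypotheses on the $\ov\pd$-Neumann problem; see \cite{GGZ,Up}.

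We make no hypothesis on the Levi form. Our first result says that failures like those of \cite{GG} are always confined to a nowhere dense set of parameters. For a statement of this type about projective manifolds, see Li \cite{Li}.

\begin{thm}\label{generic}
Let $\cD,\widetilde\cD$ be smooth families of smoothly bounded domains in $\cc^n$, with $D^t$ biholomorphic to $\tilde D^t$ for each $t$. Then there are a dense open set $T\subset[0,1]$ and biholomorphisms $F^t\colon D^t\to\tilde D^t$, $t\in T$, such that $F$ is smooth on the part of $\cD^*$ over $T$.
\end{thm}

For discrete automorphism groups, discontinuity is the only obstruction.

\begin{thm}\label{smooth}
Let $\cD,\widetilde\cD$ be smooth families of smoothly bounded domains in $\cc^n$, and suppose that each $\operatorname{Aut}(D^t)$ is discrete. Then every continuous family of biholomorphisms $F^t\colon D^t\to\tilde D^t$ is smooth on $\cD^*$.
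\end{thm}

\begin{cor}\label{rigid}
Suppose in Theorem~\ref{generic} that all $D^t$ are rigid. Then the unique family $F$ is smooth on $\cD^*$ away from a closed nowhere dense set of parameters. For $t$ in this set, both $\pd D^t$ and $\pd\tilde D^t$ contain non-constant analytic discs.
\end{cor}

These results fall short of the original question in two respects. That question asks for smoothness on all of $\ov\cD$, and we prove nothing on $Z^t$. For constant families this is the problem of extending Fefferman's theorem \cite{Fe} to all smoothly bounded domains, which we do not solve. We also do not know whether the exceptional set in Corollary~\ref{rigid} can be non-empty.

The main difficulty is that the equation $F^t(\pd D^t)=\pd\tilde D^t$ is not available on $Z^t$, a set that may have interior points in $\pd D^t$. We first show that it holds elsewhere, with polynomial bounds. Let $\del^t(z)$ be the distance to $\pd D^t$ and $\la^t(z)$ the least Levi eigenvalue of the parallel hypersurface through $z$, both extended as in section~\ref{sec2}. Put
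$$
d^t=\min\{1/2,\ \del^t+|\la^t|\}.
$$

\begin{thm}\label{temperate}
Let $F$ be a continuous family of biholomorphisms between smooth families of smoothly bounded domains. There are constants $C_k$ such that on $\cD$
$$
|\nabla^kF^t|\leq(d^t)^{-C_k}\quad(k\geq0),\qquad|\det dF^t|\geq(d^t)^{C_0}.
$$
\end{thm}

We then show that the linearized equation need only be known off $Z^t$. The reason is that a weighted maximum of a holomorphic vector field, if it is close to the boundary, lies above a strictly pseudoconvex point.

The paper is organized as follows. Section~\ref{sec2} proves Theorem~\ref{temperate}, and section~\ref{sec3} treats the linearized equation. In section~\ref{sec4} we apply both to finite differences in $t$ and prove Theorem~\ref{smooth}. Theorem~\ref{generic} and Corollary~\ref{rigid} are proved in section~\ref{sec5}.

\section{Boundary estimates for biholomorphic mappings}\label{sec2}

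After a dilation, all domains lie in the unit ball. Fix defining functions $\rho^t$ that are smooth in $(z,t)$, equal to the signed distance near $\pd D^t$, constant for large $|z|$, and bounded by $1/2$. Put $\del^t=-\rho^t$. Near $\pd D^t$, let $\la^t$ be the least eigenvalue of the complex Hessian of $\rho^t$ on $\ker\pd\rho^t$; we extend it to a Lipschitz function of $(z,t)$. A tilde refers to $\tilde D^t$.

In this section $F$ is a continuous family and $G^t=(F^t)^{-1}$. By Hurwitz's theorem $G$ is continuous too, so the total map $\cD\to\widetilde\cD$ is proper. All constants are independent of $t$, which we omit.

We will use Bell's lemma \cite{Be}. Given a polynomial $P$ and an integer $N$, there are $\theta_j\in C^\infty(\ov D)$, vanishing on $\pd D$, such that
\begin{equation}\label{bell}
P-\sum\pd\theta_j/\pd z_j\quad\text{vanishes to order $N$ on $\pd D$.}
\end{equation}
The $\theta_j$ are bounded in $C^\infty$ in terms of $P,N,\rho$. The sum is orthogonal to the square integrable holomorphic functions.

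The proof of the next lemma modifies a disc argument of Edigarian \cite{Ed}, who obtained the bound $C\exp(-c\sqrt{\log(1/\del)})$ for proper mappings. The change is to iterate a radius of holomorphic extension in place of the boundary distance.

\begin{lemma}\label{dist}
There are $0<\eta<1$ and $C$ such that $\tilde\del\circ F\leq C\del^\eta$ and $\del\circ G\leq C\tilde\del^\eta$.
\end{lemma}

\begin{proof}
Choose $r_0>0$ with the following property. If $z$ is close to $\pd D$ and $\nu$ is the inner unit normal at its nearest boundary point, then $x+\mathcal C\subset D$ for all $x\in D\cap B(z,r_0)$, where
$$
\mathcal C=\{\xi\colon|\xi|<r_0,\ \RE\langle\xi,\nu\rangle>|\xi|/100\}.
$$
Let $R(z)$ be the supremum of the $R\leq r_0$ such that the germ of $F$ at $z$ extends holomorphically to $B(z,R)$ with $|F|\leq1$. If $\del(z)<R(z)/2$, the extension sends the nearest boundary point into $\pd\tilde D$. Cauchy's inequality therefore gives, in all cases,
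\begin{equation}\label{dR}
\tilde\del(F(z))\leq C\del(z)/R(z).
\end{equation}

Let $w=F(z)$ be close to $\pd\tilde D$, with inner normal $\tilde\nu$, and put $\gamma(\zeta)=G(w+\tau\tilde\del(w)\zeta\tilde\nu)$ for $|\zeta|\leq1$. For a small constant $\tau$, the Schwarz lemma keeps $\gamma$ in $B(z,r_0)$. On the arc $I=\{|\zeta|=1,\RE\zeta\geq1/2\}$ we have $\tilde\del(F\circ\gamma)\geq(1+\tau/4)\tilde\del(w)$. Let $m=\inf_IR\circ\gamma$. We claim that $R(z)\geq m/100$.

The function $H(\zeta)=-\zeta/(8-6\zeta)$ satisfies $|H|\leq1/2$ on the unit disc and $\RE H\geq1/26$ on the complementary arc $I'$. Let $\mathcal W$ be the interior of the set of $(s,a)\in\cc\times\cc^n$ such that $smH(\zeta)\nu+a$ lies in $B(0,m)$ for $\zeta\in I$ and in $\mathcal C$ for $\zeta\in I'$. It is convex, and it contains $(s,sa)$ whenever $0<s\leq1$ and $|a|<m/100$. The mean of
$$
F(\gamma(\zeta)+smH(\zeta)\nu+a)
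$$
over $|\zeta|=1$ is holomorphic on $\mathcal W$ and bounded by $1$; on $I$ we use the extension of the germ at $\gamma(\zeta)$. For small $(s,a)$ the mean is $F(z+a)$. Hence it is independent of $s$ on $\mathcal W$, and the claim follows.

Thus there is $z_1$ with $\tilde\del(F(z_1))\geq(1+\tau/4)\tilde\del(w)$ and $R(z)\geq R(z_1)/200$. After $O(\log(1/\tilde\del(w)))$ such steps we reach a fixed compact set. So $R(z)\geq c\tilde\del(w)^C$, and \eqref{dR} gives the first inequality. The second is symmetric.
\end{proof}

By Cauchy's inequalities for $G$ we obtain
\begin{equation}\label{jac}
|\det dF|\geq c\,\del^{n/\eta}.
\end{equation}

\begin{lemma}\label{local}
There is $\e_0>0$ such that if $p\in\pd D$ and $0<\e\leq\min\{\e_0,|\la(p)|\}$, then $|\det dF|\geq\e^C$ and $|\nabla^kF|\leq\e^{-C_k}$ on $D\cap B(p,\e^C)$.
\end{lemma}

\begin{proof}
Suppose first that $\la(p)\leq-\e$. There are bounded vectors $v,v'$ such that
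$$
\rho(p+\zeta v+\zeta^2v')\leq-\e|\zeta|^2/2\quad\text{for }|\zeta|\leq c_1\e.
$$
For $g$ holomorphic on $D$, the mean of $g(z+\zeta v+\zeta^2v')$ over $|\zeta|=c_1\e$ is holomorphic in $z\in B(p,c\e^3)$. It equals $g(z)$ near the inner normal, where the whole disc lies in $D$. So $g$ extends to this ball and is bounded there by its supremum on $\{\del\geq c\e^3\}$. Apply this to $F$ and to $1/\det dF$, using \eqref{jac}.

Now suppose that $\la(p)\geq\e$.

\smallskip
\noindent{\bf Step 1. Scaling.} After a unitary affine change and a quadratic shear, we have $p=0$ and
$$
\rho=\RE z_n+\sum_{j<n}\la_j|z_j|^2+O(|z_n||z|+|z'|^3),\qquad\la_j\geq\e.
$$
Replace $z_j$ by $\e^3\la_j^{-1/2}z_j$ and $z_n$ by $\e^6z_n$. This gives a polynomial automorphism $\Theta$ of $\cc^n$, with the coefficients of $\Theta^{\pm1}$ at most $\e^{-C}$, such that $\e^{-6}\rho\circ\Theta=\RE z_n+|z'|^2+O(\e)$ in every $C^k$ norm on bounded sets.

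Fix a smooth convex $\psi$ with $\psi=0$ on $[0,25]$ and $\psi'>0$ beyond. Inside a large fixed ball, let $\Omega=\{\e^{-6}\rho\circ\Theta+\psi(|z|^2)<0\}$. This is a small perturbation of a fixed strictly pseudoconvex domain. It lies in $\Theta^{-1}(D)$ and coincides with it in $B_5=B(0,5)$. Put $f=F\circ\Theta$, $g=f^{-1}$ and $u=\det df$.

\smallskip
\noindent{\bf Step 2. Localization.} For $q\in\pd\Omega\cap B_4$, the Levi polynomial $\ell_q$ of a strictly plurisubharmonic defining function satisfies $\RE\ell_q\leq-c|z-q|^2$ on $\Omega\cap B(q,c)$. The maximum of $\RE\ell_q$ and a small negative constant extends to a plurisubharmonic function $\phi_q$ on $\Theta^{-1}(D)$, with
$$
-C|z-q|\leq\phi_q\leq-\e^C|z-q|^2.
$$
Suppose that $g(w)\in B_2$, and let $q$ be its nearest boundary point. The submean inequality for $\phi_q\circ g$ and Lemma~\ref{dist} bound the mean of $|g-q|^2$ over $B(w,c\tilde\del(w))$ by $\e^{-C}\tilde\del(w)^\eta$. Hence
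$$
|dg(w)|\leq\e^{-C}\tilde\del(w)^{\eta/2-1}\quad\text{if }g(w)\in B_2.
$$
Nearby points $w,w'\in\tilde D$ can be joined by a path on which $\int\tilde\del^{\eta/2-1}ds\leq C|w-w'|^{\eta/2}$. We integrate along it for as long as $g$ stays in $B_2$. This shows that, for some $r=\e^C$, the $r$-neighborhood $V$ of $f(\Omega\cap B_1)$ satisfies $V\cap\tilde D\subset f(\Omega\cap B_2)$, and that $g$ extends continuously to $V\cap\pd\tilde D$.

For $\tilde q\in V\cap\pd\tilde D$, the function $1/(\ell_{g(\tilde q)}\circ g)$ is holomorphic on $\tilde D$ near $\tilde q$ and unbounded at $\tilde q$. By the Lewy extension theorem, $\tilde\la\geq0$ on $V\cap\pd\tilde D$.

\smallskip
\noindent{\bf Step 3. Bounds for $u$ and $uf$.} This is a local form of Bell's argument \cite{Be}. Let $P$ be one of $1,w_1,\dots,w_n$, and take $\theta_j$ as in \eqref{bell} for $\tilde D$. Choose $\chi\in C_0^\infty(V)$ equal to $1$ on $f(\Omega\cap B_1)$, with $|\nabla\chi|\leq C/r$. The Bergman projection of $f(\Omega)$ sends $\phi=P-\sum\pd(\chi\theta_j)/\pd w_j$ to $P$. Hence the Bergman projection $\Pi$ of $\Omega$ sends $u\,\phi\circ f$ to $u\,P\circ f$.

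The $L^2$ norm of $u\,\phi\circ f$ is at most $\e^{-C}$. For $N$ large, Lemma~\ref{dist} and Cauchy's inequalities bound its $C^k$ norm on $\Omega\cap B_1$ by $\e^{-C_k}$. Kohn's pseudolocal estimate
$$
\|\Pi v\|_{W^k(\Omega\cap B_{1/2})}\leq C_k\bigl(\|v\|_{W^{k+2}(\Omega\cap B_1)}+\|v\|_{L^2(\Omega)}\bigr)
$$
holds uniformly for our domains $\Omega$; see \cite{FK,GK}. So $u$ and the $uf_j$ have $C^k$ norms at most $\e^{-C_k}$ on $\Omega\cap B_{1/2}$. It remains to prove $|u(0)|\geq\e^C$, since we can then divide by $u$ on a ball of radius $\e^{C'}$.

\smallskip
\noindent{\bf Step 4. A lower bound for $u$.} Write $z_\zeta=(0,-\zeta)$. For small $x>0$, the Bergman kernel of $\Omega$ on the diagonal is at least $cx^{-n-1}$ at $z_x$. Comparison with a ball of radius $r/4$ in $V\cap\tilde D$ bounds that of $f(\Omega)$ at $f(z_x)$ by $\e^{-C}\tilde\del^{-n-1}$. Thus
\begin{equation}\label{kernel}
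|u(z_x)|^2\geq\e^C\bigl(\tilde\del(f(z_x))/x\bigr)^{n+1}.
\end{equation}

Fix $\beta>0$ so small that $\kappa=\pi/(\pi-2\beta)$ satisfies $\kappa/(1-\beta)\leq1+1/(n+1)$. Let $S$ be the sector $|\arg\zeta|\leq\pi/2-\beta$, $0<|\zeta|\leq\e^{C}$, with $C$ large. Let $p_0,p_1,\dots,p_n$ be the Taylor polynomials at $0$, of a fixed degree greater than $n/\eta+1$, of $u(z_\zeta)$ and $(uf_j)(z_\zeta)$. By \eqref{jac} and Step 3, on $S$ we have
$$
u(z_\zeta)=(1+O(\e))p_0(\zeta),\qquad f_j(z_\zeta)=p_j(\zeta)/p_0(\zeta)+O(\e).
$$

Let $L$ be a large constant. The non-zero $p_j$ have boundedly many roots. So we can choose $r_2\geq\e^{C(L)}$, with $r_2\e^{-2}\in S$ and $r_1=r_2^L$, such that none of these roots satisfies $\e^2r_1\leq|\zeta|\leq\e^{-2}r_2$. For $\e r_1\leq|\zeta|\leq r_2/\e$ we then have $p_j=c_j\zeta^{k_j}(1+O(\e))$, where $k_j$ counts the smaller roots. Since $f$ is bounded, $f(z_\zeta)=w_0+O(\e)$ for a constant $w_0$ on $S'=S\cap\{r_1\leq|\zeta|\leq r_2\}$.

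We use the local function $v=(\tilde\del\,e^{-K|w-w_0|^2})^{1-\beta}$ of Diederich--Forn\ae ss \cite{DF}. Consider a point $w$ whose nearest boundary point has $\tilde\la\geq0$, and suppose that $K|w-w_0|\leq1$. For a unit vector $\xi$, put $X=|\pd\log\tilde\del(\xi)|$. The complex Hessian of $\tilde\rho$ on $\xi$ is at least $-C\tilde\del(1+X)$. So that of $v$ is at most a positive multiple of
$$
C(1+X)-X^2-K+(1-\beta)(X+1)^2,
$$
which is negative for a large constant $K$. By Step 2, $v(f(z_\zeta))$ is therefore superharmonic on $S'$ if $\e_0$ is small.

On the outer arc of $S'$ this function is at least $r_2^C$, by Lemma~\ref{dist}. Compare it with
$$
r_2^C\RE\bigl[(\zeta/r_2)^\kappa-(r_1^2/(r_2\zeta))^\kappa\bigr],
$$
which vanishes on the rest of $\pd S'$. We get $\tilde\del(f(z_{2r_1}))\geq r_2^Cr_1^{\kappa/(1-\beta)}$. By \eqref{kernel}, $|u(z_{2r_1})|\geq r_2^Cr_1^{1/2}$. If $k_0\geq1$, we also have $|u(z_{2r_1})|\leq r_2^{-C}r_1$. These constants $C$ do not depend on $L$, so $k_0=0$ when $L$ is large. Then $|u(0)|=|p_0(0)|\geq|u(z_{r_2})|/2\geq\e^{C'}$.
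\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{temperate}]
Fix a large $C$. If $\del(z)\geq d(z)^C$, use Cauchy's inequalities and \eqref{jac}. Otherwise the nearest boundary point $p$ has $|\la(p)|\geq d(z)/2$, and Lemma~\ref{local} applies.
\end{proof}

Call a family of functions \emph{temperate} if its derivatives in $z$ of each order $k\geq0$ are bounded by $d^{-C_k}$. Thus $F$ and $(dF)^{-1}$ are temperate. Define $m$ by
\begin{equation}\label{m}
\tilde\rho\circ F=m\rho.
\end{equation}
Then $m$ and $1/m$ are temperate too. Where $\del\geq d^C$, this follows from Lemma~\ref{dist}. Elsewhere it follows from Taylor's formula along the normal, since $\tilde\rho\circ F=0$ and $m=|\nabla(\tilde\rho\circ F)|\geq d^{C'}$ on $\pd D\setminus Z$.

\section{Holomorphic vector fields}\label{sec3}

In this section $D$ is one of the domains $\{\rho^t+x<0\}$ with $x\geq0$ small, and $\rho=-\del=\rho^t+x$. Constants are uniform in $t$ and $x$. For a holomorphic vector field $Y=(Y_1,\dots,Y_n)$ put
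$$
Y\rho=\sum Y_j\rho_{z_j},\qquad f_Y=\RE Y\rho|_{\pd D},\qquad|Y|_k^2=\sum_{j\leq k}|\nabla^jY|^2.
$$

\begin{lemma}\label{extremal}
There is $K\geq10$ such that for each $k\geq0$ and $\sigma\geq2K$ there is $c>0$ with the following property. Let $Y$ be holomorphic on $D$ and smooth up to the boundary points where $\la>0$. Let $\tau\geq0$ and
$$
W=\del^{\sigma-K|z|^2}\Bigl(\frac{\del}{\del+\tau}\Bigr)^2.
$$
Suppose that $|Y|_kW$ attains a positive maximum on $D$ at $z_0$, and that $\del_0=\del(z_0)<c$. Then there is $q\in\pd D$ with
$$
\la(q)\geq\del_0,\qquad|f_Y(q)|+|df_Y(q)|\geq\del_0^{k+4}|Y|_k(z_0).
$$
\end{lemma}

\begin{proof}
Put $M=|Y|_k(z_0)$ and suppose that there is no such $q$. Below, $o(1)$ refers to $\del_0\to0$ with $K,\sigma,k$ fixed.

Since $\log|Y|_k$ is plurisubharmonic, the complex Hessian of $\log W$ at $z_0$ is non-positive. On a unit vector $v\in\ker\pd\rho(z_0)$ this reads
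$$
K\log\frac1{\del_0}\leq\Bigl(\sigma-K|z_0|^2+\frac{2\tau}{\del_0+\tau}\Bigr)\frac{\rho_{v\bar v}}{\del_0}.
$$
So the nearest boundary point $p$ satisfies
\begin{equation}\label{gain}
\la(p)\geq\la_0:=\frac K{2\sigma}\,\del_0\log\frac1{\del_0}.
\end{equation}

Consider points within $O(\sqrt{\del_0})$ of $p$, and write $\del=y\del_0$. By maximality,
\begin{equation}\label{profile}
|Y|_k\leq(1+o(1))M\cdot\begin{cases}y^{-\sigma/2},&y\geq1,\\ y^{-\sigma-2},&y\leq1.\end{cases}
\end{equation}
If $k\geq1$, integrating the bound $|Y|_k\leq MW(z_0)/W$ along normals also gives $|Y|_{k-1}=O(\del_0M)$ when $y$ is comparable to $1$. Take orthonormal affine coordinates centered at $p$, with $\rho=-\IM z_n+O(|z|^2)$. By Cauchy's inequality on complex tangential discs of radius $c\sqrt{\del_0}$, every derivative of order $k$ at $z_0$ other than $\pd_n^kY$ is $o(M)$. Thus, for all $k\geq0$,
\begin{equation}\label{normal}
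|\pd_n^kY(z_0)|=(1+o(1))M.
\end{equation}

Parametrize the planar slice $D\cap\{z'=0\}$ near $p$ by a conformal map $\varphi$ of an upper half-disc, with $\varphi(0)=p$ and $\varphi'(0)=1$. By Kellogg's theorem $\varphi$ is uniformly smooth up to the real axis. Let $L_1,\dots,L_{n-1}$ be an orthonormal frame of tangential $(1,0)$ fields. On the boundary near $p$,
$$
\sum_j(\bar L_a\rho_{z_j})Y_j+\ov{L_a(Y\rho)}=2\bar L_af_Y,\qquad Y\rho+\ov{Y\rho}=2f_Y.
$$
Pulled back to the real axis, these equations take the form
\begin{equation}\label{reflect}
A\,(Y\circ\varphi)+\ov B=E.
\end{equation}
Here $A$ is a smooth $n\times n$ matrix with $|A(0)^{-1}|\leq C/\la_0$, and $B$ is linear in $Y\circ\varphi$ and $\nabla Y\circ\varphi$ with smooth coefficients. Extend each coefficient $a$ of $A$ and $B$ by $\sum_{j\leq N}a^{(j)}(\RE\zeta)(i\IM\zeta)^j/j!$, with $N$ large in terms of $\sigma$ and $k$.

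Let $r=c_0\la_0$, where $c_0$ is small and independent of $K,\sigma,k$. On $|\zeta|\leq2r$ we have $|A(0)^{-1}A-I|\leq1/4$. On the real diameter we have $\la\circ\varphi\geq\del_0$, and so $|E|\leq C\del_0^{k+4}M$. Define
$$
H(\zeta)=\begin{cases}A(0)^{-1}A(\zeta)Y(\varphi(\zeta)),&\IM\zeta>0,\\ -A(0)^{-1}\ov{B(\bar\zeta)},&\IM\zeta<0.\end{cases}
$$
By \eqref{reflect}, $\ov\pd H$ is the sum of a measure on the real axis with density $O(\del_0^{k+3}M)$ and a function. The extended coefficients are $\ov\pd$-closed to order $N$ on the axis. So by \eqref{profile} and Cauchy's inequalities, this function has $C^k$ norm $O(\del_0^{k+3}M)$.

Let $e$ be the Cauchy transform of $\ov\pd H$, cut off between the radii $r$ and $2r$. Then $|\pd_\zeta^ke|\leq o(M)\max\{1,(\del_0/|\IM\zeta|)^{k+1}\}$, and
$$
h(\zeta)=M^{-1}(H-e)^{(k)}(\del_0\zeta)
$$
is holomorphic for $|\zeta|<R$, where $R=r/\del_0=(c_0K/2\sigma)\log(1/\del_0)$.

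Where $\IM\zeta$ is comparable to $\del_0$, the terms of $\pd_\zeta^kH$ with fewer than $k$ derivatives on $Y$ are $O(\del_0M/\la_0)=o(M)$. So \eqref{profile} and \eqref{normal} give
$$
|h(i)|\geq1/2,\qquad|h|\leq2^{1-\sigma/2}\quad\text{on }\IM\zeta=2.
$$
On the whole disc, \eqref{profile} and Cauchy's inequalities give
$$
|h|\leq C_{\sigma,k}\,\del_0^{-2}\max\{1,|\IM\zeta|^{-\sigma-k-3}\}.
$$
Apply the maximum principle to $\log|h|$ on the half-disc $|\zeta-2i|<R/2$, $\IM\zeta<2$. Seen from $i$, harmonic measure on the semicircle has angular density at most $C/R$. Therefore
$$
-\log2\leq(1-\sigma/2)\log2+\frac CR\log\frac1{\del_0}+o(1)\leq(1-\sigma/2)\log2+\frac{C'\sigma}K+o(1),
$$
with $C'$ independent of $K,\sigma,k$. This is impossible if $K\geq10C'$ and $\del_0$ is small.
\end{proof}

Take $k=\tau=0$, so that $\del^\sigma\leq W\leq\del^{\sigma/2}$. We obtain an a priori estimate that involves only the strictly pseudoconvex part of the boundary.

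\begin{cor}\label{apriori}
For $\sigma\geq2K$ there is $c>0$ such that every $Y$ holomorphic near $\ov D$ satisfies
$$
\sup_D\del^\sigma|Y|\leq\sup_{\del\geq c}|Y|+\sup_{\pd D\cap\{\la>0\}}\la^{\sigma/2-4}\bigl(|f_Y|+|df_Y|\bigr).
$$
\end{cor}

If $|Y|\leq\del^{-C}$, then $Y$ has a boundary value in the sense of distributions, so $f_Y$ is still defined.

\begin{prop}\label{complete}
Let $Y$ be holomorphic on $D$ with $|Y|\leq\del^{-C}$, and suppose that $f_Y=0$ on $\pd D\setminus Z$. Then $Y$ is smooth on $\ov D$ and $f_Y=0$ on $\pd D$. In particular, $Y$ generates a one-parameter group of automorphisms of $D$.
\end{prop}

\begin{proof}
{\bf Step 1. Smoothness.} The wave front set of a holomorphic boundary value lies in one half of the characteristic line bundle, and that of its conjugate lies in the other half. Since $Y\rho=-\ov{Y\rho}$ off $Z$, the boundary value of $Y\rho$ is smooth there. So is $\bar L_a(Y\rho)=\sum(\bar L_a\rho_{z_j})Y_j$. Hence $Y$ is smooth up to the points where $\la>0$; compare F\"urd\"os--Lamel \cite{FL}.

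Suppose that $|Y|_k\del^{\sigma+1-K|z|^2}$ is bounded for some $\sigma\geq2K$. For $\tau>0$, the function $|Y|_kW$ tends to zero at the boundary. By Lemma~\ref{extremal}, it attains its maximum in a compact set independent of $\tau$. Letting $\tau\to0$ shows that $|Y|_k\del^{\sigma-K|z|^2}$ is bounded. By descent on $\sigma$, we get $|Y|_k=O(\del^{-2K})$ for every $k$. Thus $Y$ is smooth on $\ov D$.

\smallskip
\noindent{\bf Step 2. The Levi foliation.} Suppose that $f=f_Y$ is not identically zero. The interior $O$ of its support is contained in $Z$, and $f=df=0$ on $\pd O$. Let $r\leq n-2$ be the maximal rank of the Levi form on $O$, and let $O_r\subset O$ be the open set where it is attained. Let $s_r$ be the $r$th elementary symmetric function of the Levi eigenvalues, with $s_0=1$. Then $s_r>0$ on $O_r$ and $s_r=0$ on $O\setminus O_r$. The Levi kernel foliates $O_r$ by complex manifolds $\Lambda$ of positive dimension.

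The conormal bundle $\Sigma=\{is\,\pd\rho\colon s>0\}\subset T^*\cc^n$ is Lagrangian for the imaginary part of the holomorphic symplectic form. Hence the kernel of that form on $\Sigma$ is $T\Sigma\cap iT\Sigma$. Over $O_r$ this kernel is integrable and projects isomorphically onto the Levi kernel. Take a local section $s=e^a$ of $\Sigma$ that is a union of its leaves. Then $e^a\pd\rho$ is holomorphic along each $\Lambda$, and $ie^a\pd\rho$ descends to a contact form on the local leaf space. On $\Lambda$,
$$
\ov\pd a=-|\pd\rho|^{-2}\sum\rho_{\bar z_j}\ov\pd\rho_{z_j}.
$$
So $\pd a|_\Lambda$ and $\pd\ov\pd a|_\Lambda$ are independent of choices and uniformly bounded.

The next computation is in the spirit of Bedford--Kalka \cite{BK}. Lift a symplectic frame of the contact distribution of the leaf space to vector fields $A_1,\dots,A_r,B_1,\dots,B_r$. Their flows permute the leaves, so along $\Lambda$ they define holomorphic sections of $\ker\pd\rho/T\Lambda$. On this bundle, $e^a$ times the Levi form is a positive Hermitian form whose imaginary part is a constant multiple of the symplectic form. Thus the $A_i$ form a complex frame with real Gram matrix $g$. Moreover $B=QA$, where $Q$ is a holomorphic matrix and $\IM Q$ is a constant multiple of $g^{-1}$. Since $-\log\det$ is convex on positive matrices, $\log\det g$ is plurisubharmonic on $\Lambda$.

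Let $\xi$ be a holomorphic frame of $\det T\Lambda$, viewed as a multivector in $\cc^n$. Then
$$
s_r=e^{-ra}\det g\;|\xi|^2/|\xi\wedge A_1\wedge\dots\wedge A_r|^2.
$$
The multivector in the denominator corresponds to a non-vanishing holomorphic multiple of $e^a\pd\rho$, and $|\pd\rho|$ is constant. Consequently
\begin{equation}\label{psh}
\log s_r-\log|\xi|^2+(r+2)a\quad\text{is plurisubharmonic on }\Lambda.
\end{equation}

\smallskip
\noindent{\bf Step 3. Tangency.} On $\Lambda$ the function $h=e^aY\rho$ is holomorphic, and $\RE h=e^af$. Consider the continuous functions on $O_r$
$$
q_1=4s_r\bigl|(\pd f+f\pd a)|_\Lambda\bigr|^2=s_re^{-2a}|dh|_\Lambda^2,\qquad q_2=s_rf^2.
$$
Both tend to zero at $\pd O_r$. The product $|dh|_\Lambda|\xi|$ is the norm of the holomorphic multivector obtained by contracting $\xi$ with $dh$. By \eqref{psh}, $\log q_1+C|z|^2$ is therefore strictly plurisubharmonic on the leaves for large $C$, wherever $q_1>0$. It cannot attain a finite maximum, so $q_1=0$.

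Then $h$ is constant on leaves. The same argument now applies to $q_2$, since $\log|\xi|$ is plurisubharmonic. Thus $f=0$ on $O_r$, which is a non-empty open subset of its support. This contradiction completes the proof.
\end{proof}

\section{From continuity to smoothness}\label{sec4}

Let $\fg^t$ be the real Lie algebra of complete holomorphic vector fields on $D^t$. Theorem~\ref{smooth} is local in $t$, and it is the case $\fg^t=0$ of the following result.

\begin{thm}\label{normalized}
Let $F$ be a continuous family of biholomorphisms, and let $z_*$ belong to every $D^t$. Let $\ell$ be a real linear map from the $1$-jets at $z_*$ to some $\rr^N$. Suppose that $\ell(F^t)$ is independent of $t$, and that $\ell(dF^t\,Y)\neq0$ for all $t$ and all non-zero $Y\in\fg^t$. Then $F$ is smooth on $\cD^*$.
\end{thm}

Let $\Delta$ be the forward difference in $t$ with step $h>0$. Unmarked $F,\rho,\del,d,m$ refer to the parameter $t$. For a large constant $C_0$, the difference $\Delta^kF$ is defined on $\{\del>C_0kh\}$. On this set, $\del^s$ and $d^s$ are comparable to $\del$ and $d$ for $t\leq s\leq t+kh$. Put
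$$
a(\sigma)=\sup\{\del^\sigma|\Delta^kF|\colon\del>C_0kh\}.
$$
The first lemma prevents $\Delta F$ from being extremely small in the interior but large close to the boundary.

\begin{lemma}\label{stable}
Let $k=1$, and fix an integer $\sigma_1\geq n/\eta$. For every $\sigma$ and all small $h$,
$$
a(\sigma_1)\leq C_\sigma(a(\sigma)+h)^{\eta/2}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{dist}, $\Psi=F^{t+h}\circ G^t$ is defined on $U=\{\tilde\del>\e\}$, where $\e=Ch^\eta$. It maps $U$ injectively into $\tilde D^{t+h}$. For $P\in\{1,w_1,\dots,w_n\}$ put $VP=\det d\Psi\cdot P\circ\Psi$. A change of variables gives $\|VP\|^2\leq\|P\|^2+C\e$ in $L^2(U)$. By \eqref{bell} on $U$, for every $N$,
$$
\|VP-P\|^2\leq C\e-2\RE\langle VP-P,P\rangle\leq C\e+C_N\sup_U(\tilde\del-\e)^N|VP-P|.
$$
We have $|\Psi-\id|\leq C_\sigma a(\sigma)\tilde\del^{-\sigma/\eta}$. By Cauchy's inequalities, the last supremum is therefore at most $C_\sigma a(\sigma)$ for large $N$. The mean value inequality now gives
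$$
|VP-P|\leq C_\sigma(a(\sigma)+\e)^{1/2}\tilde\del^{-n}\quad\text{where }\tilde\del\geq2\e.
$$
The same bound holds for $\Psi_j-w_j=(Vw_j-w_j)-\Psi_j(V1-1)$. Where $\tilde\del\circ F<2\e$, use $|\Delta F|\leq4\e/\tilde\del\circ F$. Since $\tilde\del\circ F\geq c\del^{1/\eta}$, the lemma follows.
\end{proof}

We will work along sequences $(t_\nu,h_\nu,b_\nu)$ with $h_\nu\leq b_\nu\to0$, and we omit the index $\nu$. A sequence of functions $g$ on $\{\del>C_0kh\}$ has \emph{order at least $\alpha$} if for each $\alpha'<\alpha$ there is $C$ with $|g|\leq b^{\alpha'}\del^{-C}$ for large $\nu$. Orders add under products, and temperate sequences have order at least $0$.

\begin{lemma}\label{interp}
Let $g$ be temperate and of order at least $\alpha>0$. For each $\alpha'<\alpha$ and each $l$ there is $C$ with $|\nabla^lg|\leq b^{\alpha'}d^{-C}$ for large $\nu$.
\end{lemma}

\begin{proof}
Fix $\alpha''\in(\alpha',\alpha)$ and put $r=b^\theta$, with $\theta>0$. Where $d\leq Cr$, the estimate follows from temperateness by increasing the exponent of $d$. At any other point $z$, compare $g$ with its Taylor polynomial of degree $N$ at $z$. We do this on the ball of radius $r$ whose center is at distance $2r$ from $z$ in the inward direction. On that ball $|g|\leq b^{\alpha''}r^{-C_1}$. Since all norms on polynomials of degree at most $N$ are equivalent,
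$$
|\nabla^lg(z)|\leq C_Nr^{-l}\bigl(b^{\alpha''}r^{-C_1}+r^{N+1}d(z)^{-C_N}\bigr).
$$
Choose $\theta$ small and then $N$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{normalized}]
We prove the following by induction on $k\geq1$.

\smallskip
\noindent{\bf Claim.} For each $0<\e<1$ there is $\sigma$ such that $a(\sigma)\leq h^{k-\e}$ for all $t$ and $h$.

\smallskip
Assume the Claim for all smaller values of $k$, and suppose that it fails for $k$ and $\e$. Then there is a sequence $(t_\nu,h_\nu)$ with $a(\nu)>h^{k-\e}$. Since $\del\leq1/2$, we have $h\to0$. We may assume that $t\to t_\infty$.

\smallskip
\noindent{\bf Step 1. The order of $\Delta^kF$.} Put $b=h$ if $k\geq2$, and $b=a(\sigma_1)$ if $k=1$. In the second case $b\geq h$, and $b\to0$ by the continuity of $F$. After passing to a subsequence, $\alpha(\sigma)=\lim\log a(\sigma)/\log b$ exists for every integer $\sigma$. It is non-decreasing in $\sigma$; let $\alpha$ be its supremum. Then $\Delta^kF$ has order at least $\alpha$.

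If $k\geq2$, then $1\leq\alpha\leq k-\e$. If $k=1$, Lemma~\ref{stable} gives $1\leq\alpha\leq2/\eta$, and $h$ has order at least $\alpha/(1-\e)$. In both cases $\alpha$ is finite, and
\begin{equation}\label{lower}
a(\sigma)\geq b^{\alpha+o(1)}\quad\text{for every fixed }\sigma.
\end{equation}
We write $\equiv$ for equality up to a term of order strictly greater than $\alpha$.

\smallskip
\noindent{\bf Step 2. Linearization.} Let $P(s)=\sum_{j<k}\binom sj\Delta^jF$. Then $F^{t+jh}=P(j)$ for $j<k$, and $F^{t+kh}=P(k)+\Delta^kF$.

The $k$th difference of $s\mapsto\tilde\rho^{t+sh}(P(s))$ with step $1$ is bounded by its $k$th derivative on $[0,k]$. This derivative is $O(h)$ if $k=1$, and by induction it has order at least $k$ if $k\geq2$. Taylor's formula for the remaining term gives
\begin{equation}\label{lin}
\Delta^k(\tilde\rho\circ F)\equiv\tilde\rho^{t+kh}(P(k)+\Delta^kF)-\tilde\rho^{t+kh}(P(k))\equiv2\RE Y(\tilde\rho\circ F),
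\end{equation}
where $Y=(dF)^{-1}\Delta^kF$. The field $Y$ is holomorphic, temperate and of order at least $\alpha$.

In the same way, $\Delta^j(\tilde\rho\circ F)$ has order at least $j$ for $j<k$. Apply the Leibniz rule for differences to $m=\tilde\rho\circ F/\rho$. We find that $\Delta^jm$ has order at least $j$ for $j<k$, and that $\Delta^km$ has order at least $\alpha$. Hence $\Delta^k(m\rho)\equiv\rho\,\Delta^km$. Together with \eqref{m} and \eqref{lin}, this yields
\begin{equation}\label{tangent}
2\RE Y\rho=\rho g_1+g_2,\qquad g_1=(\Delta^km-2\RE Ym)/m,\qquad g_2\equiv0.
\end{equation}
Both $g_1$ and $g_2$ are temperate, and $g_1$ has order at least $\alpha$.

\smallskip
\noindent{\bf Step 3. The limit field.} Put $x=b^{1/2}$ and $D_x=\{\del>x\}$. Since $x/h\to\infty$, the field $Y$ is holomorphic near $\ov{D_x}$. By \eqref{tangent} and Lemma~\ref{interp}, there are $\e_1>0$ and $C$ such that
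\begin{equation}\label{small}
|f_Y|+|df_Y|\leq b^{\alpha+\e_1}d^{-C}\quad\text{on }\pd D_x.
\end{equation}
We have $d\geq c|\la|$. So Corollary~\ref{apriori} on $D_x$, with $\sigma$ large, gives
$$
\sup_{D_x}(\del-x)^\sigma|Y|\leq M+Cb^{\alpha+\e_1},\qquad M=\sup_{\del\geq c}|Y|.
$$
Also $|\Delta^kF|\leq C|Y|/\del$. Treating $\del\geq2x$ and $\del<2x$ separately, we get
$$
a(\sigma')\leq C(M+b^{\alpha+\e_1}+x^{\sigma'})\quad\text{for }\sigma'\geq\sigma+1.
$$
For large $\sigma'$, \eqref{lower} forces $M\geq b^{\alpha+o(1)}$.

It follows that $|Y|/M\leq2(\del-x)^{-\sigma}$ on $D_x$. A subsequence of $Y/M$ converges to a non-zero field $Y_\infty$ on $D^{t_\infty}$. The growth is uniform and the domains converge smoothly, so the boundary values converge as distributions. By \eqref{small}, $f_{Y_\infty}=0$ off $Z^{t_\infty}$. Proposition~\ref{complete} gives $Y_\infty\in\fg^{t_\infty}$. But
$$
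\ell(dF^{t_\infty}Y_\infty)=\lim\ell(\Delta^kF)/M=0.
$$
This contradiction proves the Claim.

\smallskip
\noindent{\bf Step 4. Conclusion.} The Claim and Lemma~\ref{interp}, with $b=h$, give $|\nabla^l\Delta^kF|\leq h^{k-\e}d^{-C}$ on $\{\del>C_0kh\}$, for all $k,l,\e$.

Let $(\Gamma^t(z),t)$ range over a compact subset of $\cD^*$. Choose $z_1$ at distance $C_1h$ from $\Gamma^t(z)$ in the inward direction, with $C_1$ large. For $t\leq s\leq t+kh$, Taylor's formula and Theorem~\ref{temperate} give
$$
\nabla^lF^s(\Gamma^s(z))=\sum_{|\beta|<k}\pd^\beta\nabla^lF^s(z_1)\,\frac{(\Gamma^s(z)-z_1)^\beta}{\beta!}+O(h^k).
$$
By the Leibniz rule, the $k$th difference in $s$ of the left side is $O(h^{k-\e})$. A continuous function on an interval with such differences has bounded continuous derivatives up to order $k-1$; see \cite{DL}. Since $k$ and $l$ are arbitrary, $F$ is smooth on $\cD^*$.
\end{proof}

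\section{Continuous families of biholomorphisms}\label{sec5}

Convergence of mappings now means locally uniform convergence. We begin with two lemmas that go back to H. Cartan. See Narasimhan \cite{Na}, and Fridman--Ma--Poletsky \cite{FMP} for varying domains.

\begin{lemma}\label{montel}
Let $t_\nu\to t$, and let $F_\nu\colon D^{t_\nu}\to\tilde D^{t_\nu}$ be biholomorphic. Along a subsequence, $F_\nu$ and $F_\nu^{-1}$ converge. The limits either are mutually inverse biholomorphisms, or take their values in $\pd\tilde D^t$ and $\pd D^t$.
\end{lemma}

\begin{proof}
The limits exist by Montel's theorem. If one of them takes an interior value, they are inverse to each other on an open set. By Hurwitz's theorem their Jacobians then have no zeros. So they are open maps, and they take values in the interiors of the closures, which are $\tilde D^t$ and $D^t$.
\end{proof}

\begin{lemma}\label{cartan}
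Let $t_\nu\to t$, and let $\Phi_\nu\to\id$ on $D^t$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\Phi_\nu\in\operatorname{Aut}(D^{t_\nu})\setminus\{\id\}$.
\item[(ii)] The iterates $\Phi_\nu^j$, $j\leq N_\nu$, are injective holomorphic maps into $D^{t_\nu}$, defined on open sets $U_\nu$ that eventually contain each compact subset of $D^t$. Moreover, $\Phi_\nu^{N_\nu}(z_*)\to\pd D^t$ for some $z_*\in D^t$.
\end{itemize}
Then there are $q_\nu\to\infty$ such that a subsequence of $q_\nu(\Phi_\nu-\id)$ converges to a field $Y\neq0$ whose flow exists in $D^t$ for all positive times. In case {\rm(i)}, $Y\in\fg^t$.
\end{lemma}

\begin{proof}
Take balls $B'\Subset B\Subset D^t$ centered at $z_*$, which is arbitrary in case (i). Let $q_\nu$ be the least $q$ for which $\sup_B|\Phi_\nu^q-\id|$ exceeds a small fixed constant. The averages $S_q=q^{-1}\sum_{j<q}\Phi_\nu^j$ satisfy
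\begin{equation}\label{average}
S_q\circ\Phi_\nu-S_q=(\Phi_\nu^q-\id)/q.
\end{equation}
For $q\leq q_\nu$ we have $|dS_q-I|\leq1/2$ near $\ov{B'}$, and so $|\Phi_\nu-\id|\leq C/q$ on $B'$. In both cases $q_\nu$ is therefore finite, and $q_\nu\to\infty$.

The iterates with $j\leq\tau q_\nu$ are within $C\tau$ of the identity near $z_*$. By Montel's theorem they are close to it on any given compact set, provided $\tau$ is small and $\nu$ is large. So \eqref{average} bounds $q_\nu(\Phi_\nu-\id)$ on compact sets. Let $Y$ be a limit. If $Y=0$, then $\Phi_\nu^{q_\nu}\to\id$ on $B$, which is false.

For small $\tau>0$, the maps $\Phi_\nu^{[\tau q_\nu]}$ converge near $z_*$ to the flow of $Y$. By the theorems of Vitali and Hurwitz, they converge on $D^t$ to self-maps of $D^t$. In case (i) these are automorphisms, by Lemma~\ref{montel}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{generic}]
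It suffices to find a smooth family over some subinterval of any given interval, since a maximal disjoint collection of such open subintervals has dense union. We may assume that a point $z_*$ lies in every $D^t$. By Cartan's uniqueness theorem, biholomorphisms and complete fields are determined by their $1$-jets at $z_*$.

Let $t_\nu\to t$, and let $Y_\nu\in\fg^{t_\nu}$ have $1$-jets of norm one. Apply Lemma~\ref{cartan} to $\exp(s_\nu Y_\nu)$, with $s_\nu\to0$ sufficiently fast. It shows that a subsequence of $Y_\nu$ converges to an element of $\fg^t$. Thus $\dim\fg^t$ is upper semicontinuous. On a subinterval it is a constant $N$, and there $\fg^t$ has a basis $Y_1^t,\dots,Y_N^t$ continuous in $t$.

Let $\mathcal I_j(t)$ be the set of $1$-jets of the biholomorphisms $F\colon D^t\to\tilde D^t$ with $\tilde\del^t(F(z_*))\geq1/j$. By Lemma~\ref{montel}, the set-valued map $\mathcal I_j$ has compact graph over each closed interval. By Baire's theorem, some $\mathcal I_j$ has non-empty values on a subinterval. An upper semicontinuous map into the compact subsets of a metric space is continuous on a residual set \cite{Fo}. Hence there are an interior point $t_0$ of the subinterval and biholomorphisms $F^t$ with $F^t\to F^{t_0}$ as $t\to t_0$.

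Choose a real linear map $\ell$ from $1$-jets to $\rr^N$ such that $Y\mapsto\ell(dF^{t_0}Y)$ is an isomorphism on $\fg^{t_0}$. As $t\to t_0$, the maps $s\mapsto\ell(F^t\circ\exp\sum s_iY_i^t)$ converge in $C^1$ near $0\in\rr^N$ to a local diffeomorphism. After composing $F^t$ with automorphisms that tend to the identity, we may therefore assume that $\ell(F^t)=\ell(F^{t_0})$ for $t$ near $t_0$.

For $t$ near $t_0$, this condition determines $F^t$ among the biholomorphisms whose $1$-jets lie in a small fixed neighborhood of that of $F^{t_0}$. Otherwise there would be $t_\nu\to t_0$, biholomorphisms $F_\nu\to F^{t_0}$ and non-trivial automorphisms $\Phi_\nu\to\id$ with $\ell(F_\nu\circ\Phi_\nu-F_\nu)=0$. Lemma~\ref{cartan} would then give a non-zero $Y\in\fg^{t_0}$ with $\ell(dF^{t_0}Y)=0$.

This uniqueness and Lemma~\ref{montel} make $F$ continuous on an interval around $t_0$. On a smaller interval, $Y\mapsto\ell(dF^tY)$ is injective on $\fg^t$. Theorem~\ref{normalized} applies there.
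\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{rigid}]
The first assertion follows from Theorem~\ref{generic}. Suppose that $F$ is not smooth over any neighborhood of $t$. By Theorem~\ref{smooth}, Lemma~\ref{montel} and rigidity, there are $t_\nu\to t$ such that $F_\nu=F^{t_\nu}$ and $G_\nu=F_\nu^{-1}$ converge to maps into the boundaries. By symmetry, it suffices to show that $\lim F_\nu$ is not a constant $q\in\pd\tilde D^t$.

Suppose that it is, and let $v$ be the inner normal at $q$. For each $\e>0$ there is $r>0$ such that, for large $\nu$, the translations by $s(\e\pm i)v$ with $0\leq s\leq r$ map $\tilde D^{t_\nu}\cap B(q,r)$ into $\tilde D^{t_\nu}$. We may also assume that $q+r(\e\pm i)v\in\tilde D^t$. Then $G_\nu(F_\nu(z_*)+r(\e\pm i)v)\to\pd D^t$ for any fixed $z_*\in D^t$.

Let $\e_\nu\to0$ slowly, with corresponding radii $r_\nu$, and let $N_\nu\to\infty$ fast. Then Lemma~\ref{cartan}(ii) applies to
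$$
\Phi_\nu^\pm=G_\nu\bigl(F_\nu+r_\nu(\e_\nu\pm i)v/N_\nu\bigr).
$$
It gives non-zero fields $Y^\pm=\lim c_\nu^\pm(\e_\nu\pm i)(dF_\nu)^{-1}v$, with $c_\nu^\pm>0$, whose flows exist for all positive times. The field $Y^-$ is a negative multiple of $Y^+$, so $Y^+$ is complete. This contradicts the rigidity of $D^t$.
\end{proof}

\end{document}
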